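\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{summary}[1]{\begin{center}\begin{minipage}[t]{0.9\textwidth}{\bf #1.} }{\end{minipage}\end{center}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bU}{\mathbb{U}}

\begin{document}

\title{Bounds on Dendritic Anomalies.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unstable Hele-Shaw problem for interfaces of arbitrary shape, uniformly in the surface tension. The first part is geometric. It bounds the average of the curvature of a Jordan curve, taken with respect to harmonic measure, by its length and by a Dirichlet energy. The second part applies these bounds to the conjecture of Bauer and Bernard on dendritic anomalies. We prove that the anomaly is finite, that it is never a sum of point masses, and that it vanishes unless the growth is compact and a positive area of oil is trapped in the limit. We also prove that the fractal dimension of Hele-Shaw growth is at least $(5-\sqrt5)/2\simeq1.38$. Nothing is assumed on the solutions beyond their existence. Whether the anomaly is ever non-zero remains open.
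\end{abstract}

A bubble of air pushed into a thin layer of oil does not stay round. It grows fingers, the fingers split, and the pattern soon resembles a cluster of diffusion limited aggregation (DLA). Without surface tension the motion is Laplacian growth, which conserves infinitely many moments \cite{richardson} but forms cusps in finite time \cite{shraiman}. With a surface tension $\sigma>0$ it is the Hele-Shaw problem. The basic question is what remains of $\sigma$ when $\sigma\to0$ or, after rescaling, at large time.

Bauer and Bernard \cite{bb} proposed an answer. The conservation laws are corrected by terms involving $\sigma\kappa$, with $\kappa$ the curvature of the interface. They conjectured that $\sigma\kappa$ tends to a finite but non-zero distribution, the \emph{dendritic anomaly}. A scaling estimate suggested to them Dirac masses at the would-be cusps. They also conjectured that the uniformizing maps converge, and deduced that the fractal dimension $D_{\rm hs}$ of the pattern is $2$, against about $1.71$ for DLA.

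\vspace{.3cm}

The evidence is still mixed. Some simulations point to compact patterns \cite{jasnow,barra}, while experiments give a dimension close to $1.70$ \cite{praud}. The effect of surface tension on the moments has been measured \cite{leshchiner}. Asymptotic analysis shows that it can be large even before the cusp time \cite{siegel}. A continuation beyond the cusp by shocks was proposed in \cite{ltw}, but not derived as a limit of the Hele-Shaw problem. The rigorous results we know are of a perturbative kind: they concern nearly circular bubbles \cite{ye}, or the limit $\sigma\to0$ in the stable regime \cite{flynn}.

For DLA there is Kesten's bound $D_{\rm dla}\geq3/2$ \cite{kesten}, revisited in \cite{cm,losev}. It uses the particle size, a cutoff which is given in advance. In the Hele-Shaw problem no smallest scale is given. We know of no published bound on $D_{\rm hs}$ other than $1\leq D_{\rm hs}\leq2$.

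\vspace{.3cm}

We prove four results on classical solutions. Precise statements are in Section 2.
\begin{itemize}
\item[A.] The anomaly is finite. The product of $\sigma$ with the length of the interface grows at most linearly in time, with explicit constants. A limit of the anomalous term is never a non-zero sum of Dirac masses.
\item[B.] An anomaly forces compact growth. If it survives at large time, then $D_{\rm hs}=2$. No convergence of domains or maps has to be assumed.
\item[C.] With or without anomaly, $D_{\rm hs}\geq(5-\sqrt5)/2$.
\item[D.] An anomaly is produced only at times when the limiting domain has a larger area than the air it contains. For the standard cusp-forming example, the limits cannot be Jordan domains with the area of the air past the cusp time.
\end{itemize}
Thus the finiteness part of the conjecture holds, the link with $D_{\rm hs}=2$ is a theorem, and the point mass picture is false. We do not decide whether an anomaly occurs, nor whether $D_{\rm hs}=2$, and our exponent is weaker than Kesten's. We do not prove global existence either. Our estimates hold as long as the solution exists, with constants independent of its lifetime.

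The main tool is a balance of forces. Testing the curvature against a vector field to control the mean pressure is a classical device \cite{luckhaus,chen}, and related inequalities are used to study the relaxation of the Mullins--Sekerka flow \cite{julin}. Here we apply it to the oil lying over one arc of the unit circle in the uniformizing plane, with a divergence free field. This gives constants which do not depend on how thin the fingers or the fjords are. The value of the exponent in C comes from the recent bound of Binder, Ivrii, Prause and Smirnov on the integral means spectrum \cite{bips}, which builds on \cite{openai}. Results A, B, D and the weaker bound $D_{\rm hs}\geq5/4$ need only classical function theory.

\vspace{.3cm}

\noindent Table of contents:\\
-- Section 1: Curvature and harmonic measure.\\
-- Section 2: The Hele-Shaw problem.

\section{Curvature and harmonic measure}

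There is no dynamics in this part. We first derive a balance of forces for a whole curve and for a single arc. We then add up the arcs in two different ways.

\subsection{Conventions}

Let $\Gamma$ be a smooth Jordan curve of length $L$, oriented counterclockwise. Its closed interior $\bK$ (the air) has area $\cA$, and its exterior is $\bO$ (the oil). The unit tangent is $\tau$ and the outward normal is $n=-i\tau$. The curvature is defined by $dn=\kappa\,dz=\kappa\tau\,ds$, so that it is positive for a disk. Let
\[
f(w)=Rw+a_0+\sum_{k\geq1}a_kw^{-k},\qquad R>0,
\]
map $\{|w|>1\}$ conformally onto $\bO$. Then $L\geq2\pi R$, and the area theorem reads
\begin{equation}\label{area}
\cA=\pi\Big(R^2-\sum_{k\geq1}k|a_k|^2\Big).
\end{equation}
Eq.(\ref{area}) holds for any conformal map of this form, $\cA$ being the area of the omitted set.

Functions on $\Gamma$ are viewed as functions of $\theta$ through $z=f(e^{i\theta})$. Brackets $\langle\cdot\rangle$ denote the average for $d\theta/2\pi$, that is, for the harmonic measure $\omega$ seen from infinity. Let $W$ be the bounded harmonic function in $\bO$ equal to $\kappa$ on $\Gamma$. If $\kappa=\sum_j\kappa_je^{ij\theta}$, its Dirichlet energy is
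\begin{equation}\label{dir}
\cD=\int_{\bO}|\nabla W|^2=4\pi\sum_{j\geq1}j|\kappa_j|^2 .
\end{equation}

A \emph{dyadic arc} $I$ is one of the $2^k$ equal intervals into which $[0,2\pi[$ is cut, with $k\geq3$. We use coordinates $w=e^{y+i\theta}$ and attach to $I$ the square $Q_I=I\times\,]0,|I|[$. Let $w_I$ be the midpoint of its upper side and $P_I=f(Q_I)\subset\bO$. We set
\[
\ell_I=|I|\,|f'(w_I)|,\qquad L_I={\rm length}\,f(I),\qquad \cD_I=\int_{P_I}|\nabla W|^2 .
\]
Disjoint arcs have disjoint sets $P_I$, so the $L_I$, the $\cD_I$ and the areas $|P_I|$ add up without overlap.

The theorems of Koebe, Beurling and Privalov used below can be found in \cite{pommerenke,gm}. The letters $C$ and $c$ denote positive constants which depend at most on the exponent $p$ introduced in section \ref{sec:means}.

\subsection{Two balances of forces}

\subsubsection{The whole curve}

On $\Gamma$ we have $dz=ie^{i\theta}f'd\theta$ and $n=e^{i\theta}f'/|f'|$. Multiply $\kappa\,dz=dn$ by $e^{-i\theta}$ and integrate by parts. This gives $\langle\kappa f'\rangle=\langle f'/|f'|\rangle$, hence
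\[
\Big|R\kappa_0-\sum_{k\geq1}k\,a_k\kappa_{k+1}\Big|\leq1 .
\]
By Cauchy--Schwarz and eqs.(\ref{area}) and (\ref{dir}), the sum is at most $R(\cD/4\pi)^{1/2}$ in modulus. Therefore every smooth Jordan curve satisfies
\begin{equation}\label{global}
|\langle\kappa\rangle|\leq\frac1R+\Big(\frac{\cD}{4\pi}\Big)^{1/2}.
\end{equation}

\subsubsection{A single arc}

We claim that for every dyadic arc
\begin{eqnarray}
\frac1{|I|}\int_I|\kappa|\,d\theta&\leq&C\Big(\cD_I^{1/2}+\frac{L_I}{\ell_I^2}\Big),\label{locL}\\
\frac1{|I|}\int_I|\kappa|\,d\theta&\leq&C\Big(\cD_I^{1/2}+\frac{1+|P_I|^{1/2}\cD_I^{1/2}}{\ell_I}\Big).\label{locA}
\end{eqnarray}
Let $U=W\circ f$, and let $\bar U$ be its mean over the square $Q_I$. By conformal invariance, $\cD_I$ is the Dirichlet energy of $U$ in $Q_I$. The Poincar\'e and trace inequalities in a square give
\begin{equation}\label{poinc}
\|U-\bar U\|_{L^2(Q_I)}\leq C|I|\,\cD_I^{1/2},\qquad
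\frac1{|I|}\int_I|\kappa-\bar U|\,d\theta\leq C\cD_I^{1/2}.
\end{equation}
So it is enough to bound $|\bar U|$. We proceed in three steps.

\vspace{.2cm}

{\bf Step 1: the balance.} Let $\varphi$ be a smooth real function on the plane. Put $\Phi=\varphi\circ f$, let $\Phi_I$ be its mean over $I$, and define
\[
{\rm osc}(\varphi)=\frac1{|I|}\int_I|\Phi-\Phi_I|\,d\theta .
\]
Let $S(\theta)$ be the sign of $\Phi-\Phi_I$ on $I$, and $S_I$ its mean. Let $u(\theta)$ be the primitive of $(S-S_I)/|I|$ which vanishes at both ends of $I$. Then $|u|\leq2$, $|u'|\leq2/|I|$ and
\[
\int_Iu\,d\Phi=-\int_Iu'\,\Phi\,d\theta=-{\rm osc}(\varphi).
\]

We estimate $\int_Iu\kappa\,d\Phi$ in two ways. Along the curve, $\kappa\,d\Phi=\nabla\varphi\cdot dn$. An integration by parts gives
\[
\Big|\int_Iu\kappa\,d\Phi\Big|\leq2\sup|\nabla\varphi|+2L_I\sup|\nabla^2\varphi| .
\]
In the bulk, extend $u$ to $Q_I$ by $\tilde u=u(\theta)(1-y/|I|)$. This Lipschitz function vanishes on the other three sides of the square, and $|\nabla\tilde u|\leq C/|I|$. By Stokes' formula and eq.(\ref{poinc}),
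\[
\Big|\int_Iu\,(\kappa-\bar U)\,d\Phi\Big|
=\Big|\int_{Q_I}d\big(\tilde u\,(U-\bar U)\big)\wedge d\Phi\Big|
\leq C\cD_I^{1/2}\,\|\nabla\varphi\|_{L^2(P_I)} ,
\]
where we used the conformal invariance of the Dirichlet energy of $\varphi$. Subtracting, we get
\begin{equation}\label{balance}
|\bar U|\,{\rm osc}(\varphi)\leq C\Big(\sup|\nabla\varphi|+L_I\sup|\nabla^2\varphi|+\cD_I^{1/2}\|\nabla\varphi\|_{L^2(P_I)}\Big).
\end{equation}

{\bf Step 2: the size of the arc.} Let $\mu$ be the image by $f$ of the uniform probability on $I$. Let $M(r)$ be the supremum of the $\mu$-masses of the closed disks of radius $r$.

By Koebe's theorem, $f(w_I)$ is at distance at least $\ell_I/4$ from $\Gamma$. Also ${\rm diam}\,\Gamma\geq R\geq c\,\ell_I$, since eq.(\ref{area}) implies $|f'(w)|\leq R/(1-|w|^{-2})$. By Beurling's projection theorem, the part of $\Gamma$ in a disk of radius $r$ thus has harmonic measure at most $C(r/\ell_I)^{1/2}$ seen from $f(w_I)$. The Poisson kernel of $w_I$ is at least $c/|I|$ on $I$, so $M(r)\leq C(r/\ell_I)^{1/2}$.

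Let $r$ be the largest power of $2$ with $M(2r)\leq1/2$. Then $M(4r)>1/2$, which forces
\[
r\geq c\,\ell_I .
\]
A disk of radius $4r$ is covered by $36$ disks of radius $r$. Hence there is a point $x$ such that $\mu$ gives mass at least $1/72$ to $\{|z-x|\leq r\}$ and mass at least $1/2$ to $\{|z-x|>2r\}$. In particular $L_I\geq r$.

\vspace{.2cm}

{\bf Step 3: two test functions.} Fix a smooth function $\eta$ equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. Take $\varphi(z)=r\,\eta((z-x)/r)$. Then ${\rm osc}(\varphi)\geq r/72$, and eq.(\ref{balance}) gives
\[
|\bar U|\leq C\big(r^{-1}+L_Ir^{-2}+\cD_I^{1/2}\big).
\]
As $c\,\ell_I\leq r\leq L_I$, this proves eq.(\ref{locL}).

Next, since $M(2r)\leq1/2$, the map $f$ is at distance more than $2r$ from its mean on at least half of $I$. So one of the linear functions $\varphi=\Re{\rm e}\,z$ and $\varphi=\Im{\rm m}\,z$ has ${\rm osc}(\varphi)\geq r/2$. For it, $\nabla^2\varphi=0$ and $\|\nabla\varphi\|_{L^2(P_I)}=|P_I|^{1/2}$. This proves eq.(\ref{locA}).

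\subsection{Summing over arcs}

\subsubsection{Integral means}\label{sec:means}

We have to know how often $|f'|$ can be small. Fix $0<p<\sqrt5-1$. We claim that, when $R=1$,
\begin{equation}\label{means}
\int_{1<|w|<3}|f'(w)|^{-p}\,(|w|-1)^{-p/2}\,dA\leq C ,
\end{equation}
with $C$ independent of $f$. For $p<2/3$ this is immediate from the classical distortion bound $|f'(w)|\geq1-|w|^{-2}$.

For the full range we use the theorem of \cite{bips} in the following form. \emph{If $\phi$ is bounded and univalent in the unit disk $\bU$, and $0<p\leq2$, then $\int_0^{2\pi}|\phi'(re^{i\theta})|^{-p}d\theta=O((1-r)^{-\beta})$ as $r\to1$, for every $\beta>p^2/4$.} Our condition on $p$ is $p^2/4+p/2<1$. Hence
\[
J(\phi)=\int_{\bU}|\phi'(\zeta)|^{-p}(1-|\zeta|)^{-p/2}\,dA
\]
is finite for each such $\phi$. It remains to make the bound uniform. Statements of this kind are familiar in the subject \cite{makarov,bertilsson}; we give a proof for completeness.

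Let $X$ be the space of univalent maps $\phi:\bU\to\bU$ with $\phi(0)=0$ and $\phi'(0)>0$, with locally uniform convergence. The subsets $X_a=\{\phi'(0)\geq a\}$ are compact, so $X$ is locally compact. By Fatou's lemma $J$ is lower semicontinuous. By Baire's theorem it is bounded on some non-empty open set $V\subset X$. Replacing an element $\phi(\zeta)$ of $V$ by $\phi(r\zeta)$ with $r$ close to $1$, we find $\phi_0\in V$ with $\phi_0'$ bounded.

Fix $a>0$. For $\phi\in X_a$, the theorems of Koebe and Schwarz give $a/4\leq|\phi(\zeta)/\zeta|\leq1$. The root transforms
\[
\phi_m(\zeta)=\zeta\,\big(\phi(\zeta^m)/\zeta^m\big)^{1/m},\qquad m\geq1,
\]
belong to $X$. They tend to the identity as $m\to\infty$, uniformly in $\phi\in X_a$, and satisfy $|\phi_m'(\zeta)|\leq(4/a)|\phi'(\zeta^m)|$. So for some $m$ independent of $\phi$ we have $\phi_0\circ\phi_m\in V$. The change of variable $\zeta\mapsto\zeta^m$ gives
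\[
J(\phi)\leq m\,\big(4\sup|\phi_0'|/a\big)^p\,J(\phi_0\circ\phi_m).
\]
Thus $J$ is bounded on $X_a$.

Finally, fix a smooth Jordan domain which lies in $\{1<|w|<4\}$ and contains the upper half of $\{1<|w|<3\}$. Let $h$ map $\bU$ conformally onto it. Then $|h'|$ is bounded above and below, and $1-|\zeta|\leq C(|h(\zeta)|-1)$. When $R=1$, the map $f\circ h-f(h(0))$ is bounded by an absolute constant and its derivative at $0$ is bounded below in modulus. A multiple of it, by a factor of fixed modulus, therefore lies in a fixed $X_a$. This bounds the upper half of the integral (\ref{means}). The lower half is treated by using $-f(-w)$.

\subsubsection{A stopping rule}

Normalize $R=1$ and fix $\lambda\geq1$. Put
\[
q_I=\frac{|I|}{\ell_I^2}=\frac1{|I|\,|f'(w_I)|^2},
\]
and let $\cI$ be the family of maximal dyadic arcs with $q_I>\lambda$. Since $\Gamma$ is smooth, $q_I\to\infty$ uniformly as $|I|\to0$. So $\cI$ is a finite partition of the circle. By Koebe's distortion theorem, $q_I\leq C$ for the eight largest arcs, and $q_I$ changes by a bounded factor from an arc to its halves. Hence
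\[
\lambda<q_I\leq C\lambda,\qquad I\in\cI .
\]
Multiply eq.(\ref{locL}) by $|I|$, sum over $\cI$ and use Cauchy--Schwarz:
\[
\langle|\kappa|\rangle\leq C\lambda L+C\Big(\sum_{I\in\cI}|I|^2\Big)^{1/2}\cD^{1/2}.
\]
Since $q_I/\lambda>1$ on $\cI$,
\[
\sum_{I\in\cI}|I|^2\leq\lambda^{-p/2}\sum_{I\in\cI}|I|^{2-p/2}|f'(w_I)|^{-p}\leq C\lambda^{-p/2}.
\]
For the last inequality, distortion shows that each term is comparable to the integral (\ref{means}) restricted to the upper half of $Q_I$, and these regions are disjoint. Restoring $R$ by scaling, we obtain:

\begin{summary}{Interpolation inequality}
Let $0<p<\sqrt5-1$. For every smooth Jordan curve and every $\lambda\geq1$,
\begin{equation}\label{interp}
\langle|\kappa|\rangle\leq C\Big(\lambda\,\frac{L}{R^2}+\lambda^{-p/4}\,\cD^{1/2}\Big).
\end{equation}
\end{summary}

Compared with eq.(\ref{global}), the coefficient of $\cD^{1/2}$ can now be made small, at the price of a term involving the length.

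\subsubsection{Limits without loss of area}

There is a second way to make this coefficient small, which does not involve the length. Let $\Gamma_j$ be smooth Jordan curves enclosing the same area $\cA$. Suppose that their maps $f_j$ converge locally uniformly to a conformal map $\hat f$, whose omitted set is $\hat\bK$. By eq.(\ref{area}) and Fatou's lemma, $|\hat\bK|\geq\cA$. We assume here that $|\hat\bK|=\cA$.

For almost every $\theta$, the upper limit of $|\hat f'(w_I)|$ along the dyadic arcs containing $\theta$ is positive. Otherwise, by distortion, $\hat f'$ would have non-tangential limit $0$ on a set of positive measure, which the uniqueness theorem of Luzin and Privalov forbids.

Fix $0<\varepsilon<1$. Choose $a>0$ such that this upper limit exceeds $a$ outside a set of measure $\varepsilon$. The area enclosed by $\hat f(\{|w|=e^\delta\})$ decreases to $|\hat\bK|=\cA$ as $\delta\to0$. Choose $\delta\leq\varepsilon$ for which it is less than $\cA+a^2\varepsilon$.

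The maximal dyadic arcs with $|I|\leq\delta$ and $|\hat f'(w_I)|>a$ are disjoint and cover the circle up to measure $\varepsilon$. Keep a finite subfamily $\cI$ which covers it up to measure $2\varepsilon$. For the curve $\Gamma_j$ with $j$ large,
\[
|f_j'(w_I)|>a\quad(I\in\cI),\qquad\sum_{I\in\cI}|P_I|\leq a^2\varepsilon,\qquad\sum_{I\in\cI}|I|^2\leq2\pi\varepsilon .
\]
The second inequality holds because the $P_I$ lie between $\Gamma_j$ and $f_j(\{|w|=e^\delta\})$. Summing eq.(\ref{locA}) over $\cI$ gives
\[
\sum_{I\in\cI}\int_I|\kappa|\,d\theta\leq C\,\frac{\#\cI}{a}+C\varepsilon^{1/2}\cD^{1/2}.
\]
The rest of the circle contributes at most $C\varepsilon^{1/2}\langle\kappa^2\rangle^{1/2}$. By eqs.(\ref{dir}) and (\ref{global}), this is at most $C\varepsilon^{1/2}(R^{-1}+\cD^{1/2})$, and $\pi R^2\geq\cA$. We have shown:

\begin{summary}{Limits without loss of area}
If $|\hat\bK|=\cA$, then for every $\varepsilon\in\,]0,1[$ there is a number $N_\varepsilon$, independent of $j$, such that for all large $j$ the curve $\Gamma_j$ satisfies
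\begin{equation}\label{noloss}
\langle|\kappa|\rangle\leq N_\varepsilon+C\varepsilon^{1/2}\cD^{1/2}.
\end{equation}
The constant $C$ is absolute.
\end{summary}

\section{The Hele-Shaw problem}

We now let the curve move. We first introduce an energy which controls all the anomalous terms. We then insert the three inequalities (\ref{global}), (\ref{interp}) and (\ref{noloss}) in its balance law, and finish with an example.

\subsection{The capillary energy}

\subsubsection{Equations of motion}

We use the normalization of \cite{bb}. The pressure is harmonic in $\bO_t$, equals $-\sigma\kappa$ on $\Gamma_t$ and behaves like $-\log|z|$ at infinity. It is thus $-G-\sigma W$, with $G=\log|f_t^{-1}|$. A \emph{solution} is a smooth family of smooth Jordan curves with normal velocity
\[
v_n=\partial_nG+\sigma\,\partial_nW .
\]
On $\Gamma_t$ one has $\partial_nG\,ds=d\theta$. By Green's formula, $\int\partial_nW\,ds=0$ and $\int\kappa\,\partial_nW\,ds=-\cD$. Hence
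\[
\cA_t=\cA_0+2\pi t,\qquad\frac{dL_t}{dt}=2\pi\langle\kappa\rangle-\sigma\cD_t .
\]
In particular $R_t^2\geq\cA_0/\pi+2t$. We assume that $\sigma^2\leq\cA_0/\pi$, so that $\sigma\leq R_t$. This holds for small $\sigma$, and for any $\sigma$ after a shift of the origin of time.

Define the \emph{capillary energy} and its rate of production by
\begin{equation}\label{energy}
\cE(t)=\sigma L_t+\frac{\sigma^2}2\int_0^t\cD_s\,ds,\qquad
\Pi(t)=\frac{d\cE}{dt}=2\pi\sigma\langle\kappa\rangle-\frac{\sigma^2}2\cD_t .
\end{equation}

Two limits will be considered. In the first, $\sigma_j\to0$, the initial domain is fixed, and the solutions exist on a common interval $[0,T]$. In the second, $\sigma$ is fixed, the solution is global and $t\to\infty$. They are related by scaling: $\Lambda^{-1}\bK_{\Lambda^2t}$ is a solution with surface tension $\sigma/\Lambda$ and energy $\Lambda^{-2}\cE(\Lambda^2t)$. So at large time the relevant quantity is $\cE(t)/t$.

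\subsubsection{The anomalous terms}

The corrections to the conservation laws in \cite{bb} are $-2\sigma\,\partial_z\kappa_\pm$, where $\kappa_\pm$ are the Cauchy integrals of $\kappa\,dz$ inside and outside $\Gamma_t$. The anomalous term is therefore the measure $\sigma\kappa\,dz$, which we test against vector fields $Y$:
\[
\cF_t(Y)=\sigma\int_{\Gamma_t}\kappa\,Y\cdot\tau\,ds .
\]
Since $\kappa\,dz=dn$, an integration by parts gives
\begin{equation}\label{F}
|\cF_t(Y)|\leq\cE(t)\sup|\nabla Y|,\qquad
|\sigma\,\partial_z\kappa_\pm(z)|\leq\frac{\cE(t)}{\pi\,{\rm dist}(z,\Gamma_t)^3}.
\end{equation}

The energy also controls the deviation from Laplacian growth. For $\varphi$ smooth with compact support,
\[
\frac d{dt}\int_{\bK_t}\varphi=\int_{\Gamma_t}\varphi\,v_n\,ds=2\pi\int\varphi\,d\omega_t-\sigma\int_{\bO_t}\nabla W\cdot\nabla\varphi .
\]
By Cauchy--Schwarz in space and time,
\begin{equation}\label{weak}
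\Big|\int_{\bK_t}\varphi-\int_{\bK_0}\varphi-2\pi\int_0^t\!ds\int\varphi\,d\omega_s\Big|\leq\big(2t\,\cE(t)\big)^{1/2}\,\|\nabla\varphi\|_{L^2}.
\end{equation}
So if $\cE\to0$ uniformly on $[0,T]$, all anomalous terms vanish and the interface grows, in the limit, according to harmonic measure alone. In that case we say that there is \emph{no anomaly}.

\subsection{Dendritic anomalies}

\subsubsection{Finiteness}

Insert eq.(\ref{global}) in eq.(\ref{energy}):
\begin{equation}\label{Pi1}
\Pi\leq\frac{2\pi\sigma}{R}+\sqrt\pi\,\sigma\cD^{1/2}-\frac{\sigma^2}2\cD\leq\frac{2\pi\sigma}R+\frac\pi2 .
\end{equation}
Since $R_t\geq\sqrt{2t}$, this can be integrated in time, which bounds $\cE$ uniformly in $\sigma$.

Let $\sigma_j\to0$. By eq.(\ref{F}), a subsequence of the $\cF^{(j)}$ converges weakly-$*$ to a limit $\hat\cF_t$, bounded in $t$ with values in distributions of order one. We may also assume that $\sigma_j\cD^{1/2}$ converges weakly in $L^2(0,T)$ to a function $d(t)$. For $\varphi$ smooth with compact support, Stokes' formula gives
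\[
|\cF_t(\nabla\varphi)|=\sigma\Big|\int_{\bO_t}dW\wedge d\varphi\Big|\leq\sigma\cD_t^{1/2}\,\|\nabla\varphi\|_{L^2}.
\]
Pass to the limit for a countable dense family of $\varphi$. For almost every $t$ we get $|\hat\cF_t(\nabla\varphi)|\leq d(t)\|\nabla\varphi\|_{L^2}$ for all $\varphi$.

Suppose that at such a time $\hat\cF_t$ is a vector measure, with mass $e$ at a point $x$. Take $\varphi$ with $\nabla\varphi(0)=e$ and test with $\varepsilon\varphi((z-x)/\varepsilon)$. As $\varepsilon\to0$ the left side tends to $|e|^2$ and the right side to $0$. So $e=0$. To summarize:

\begin{summary}{Result A}
Every solution satisfies, as long as it exists,
\begin{equation}\label{A}
\cE(t)\leq\sigma L_0+2\pi\sigma\sqrt{2t}+\frac{\pi t}2 .
\end{equation}
As $\sigma\to0$, the term $\sigma\kappa\,dz$ converges along subsequences to a distribution of order one. For almost every $t$, if this limit is a measure then it has no atom.
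\end{summary}

\subsubsection{Compact growth}

Now use eq.(\ref{interp}), and write $\rho=\sigma L/R^2$. For every $\lambda\geq1$,
\[
\Pi\leq C\lambda\rho+C\lambda^{-p/4}\sigma\cD^{1/2}-\frac{\sigma^2}2\cD\leq C\big(\lambda\rho+\lambda^{-p/2}\big).
\]
If $\rho\leq1$, the choice $\lambda=\rho^{-2/(p+2)}$ gives $\Pi\leq C\rho^{\gamma}$ with $\gamma=p/(p+2)$. If $\rho>1$, the same bound follows from eq.(\ref{Pi1}) and $\sigma\leq R$. Thus, for every
\[
0<\gamma<\frac{\sqrt5-1}{\sqrt5+1}=\frac{3-\sqrt5}2 ,
\]
we have the differential inequality
\begin{equation}\label{Pi2}
\frac{d\cE}{dt}\leq C\Big(\frac{\sigma L_t}{R_t^2}\Big)^{\gamma}\leq C\Big(\frac{\cE}{R_t^2}\Big)^{\gamma},
\end{equation}
with $C$ depending only on $\gamma$. Integrating it gives
\begin{equation}\label{B}
\cE(t)^{1-\gamma}\leq(\sigma L_0)^{1-\gamma}+C\int_0^tR_s^{-2\gamma}\,ds .
\end{equation}

If $\sigma_j\to0$ and $R^{(j)}_t\to\infty$ for almost every $t$, the right side of eq.(\ref{B}) tends to $0$ by dominated convergence. If $\sigma$ is fixed and $R_t/\sqrt t\to\infty$, the integral is $o(t^{1-\gamma})$, so $\cE(t)=o(t)$.

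As in \cite{bb}, the fractal dimension compares area and radius. We write $D_{\rm hs}=\lim_{t\to\infty}\log\cA_t/\log R_t$ when this limit exists. It is at most $2$, and it equals $2$ if $R_t/\sqrt t$ stays bounded along a sequence of times tending to infinity.

\begin{summary}{Result B}
If the conformal radius diverges as $\sigma_j\to0$, for almost every $t\leq T$, there is no anomaly. If a global solution has $\limsup\cE(t)/t>0$, then $\liminf R_t/\sqrt t<\infty$, and $D_{\rm hs}=2$ whenever $D_{\rm hs}$ exists.
\end{summary}

\subsubsection{The fractal dimension}

The same inequality limits the speed of the fingers, because $\cE\geq\sigma L\geq2\pi\sigma R$. Put $\alpha=1/(1+\gamma)$ and note that $1-2\gamma\alpha=(1-\gamma)\alpha>0$. Suppose that a global solution satisfies $R_t\geq Nt^\alpha$ for all large $t$. Then eq.(\ref{B}) gives
\[
(2\pi\sigma N)^{1-\gamma}\,t^{(1-\gamma)\alpha}\leq O(1)+CN^{-2\gamma}\,t^{(1-\gamma)\alpha}.
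\]
Letting $t\to\infty$, we find $N^{1+\gamma}\leq C\sigma^{-(1-\gamma)}$. Hence:

\begin{summary}{Result C}
For every $0<\gamma<(3-\sqrt5)/2$, every global solution satisfies
\[
\liminf_{t\to\infty}\ \frac{R_t}{t^{1/(1+\gamma)}}\leq C\,\sigma^{-\frac{1-\gamma}{1+\gamma}} ,
\]
with $C$ depending only on $\gamma$. Consequently
\[
\limsup_{t\to\infty}\frac{\log\cA_t}{\log R_t}\geq\frac{5-\sqrt5}2=1.3819\ldots ,
\]
and $D_{\rm hs}\geq(5-\sqrt5)/2$ whenever $D_{\rm hs}$ exists.
\end{summary}

The elementary range $p<2/3$ of eq.(\ref{means}) corresponds to $\gamma<1/4$. It suffices for Results B and D, and gives $D_{\rm hs}\geq5/4$.

\subsubsection{Trapped oil}

Let $\sigma_j\to0$. We say that \emph{oil is trapped at time $t$} if some subsequence of the centered maps $f^{(j)}_t-a^{(j)}_0$ converges locally uniformly to a conformal map whose omitted set has area strictly larger than $\cA_t$. The excess is oil which the limiting map no longer sees from infinity. Let $\cT\subset[0,T]$ be the set of these times.

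We claim that $\limsup_j\Pi_j(t)\leq0$ for every $t\notin\cT$. Pass to a subsequence which realizes the upper limit. There are two cases.

If $R^{(j)}_t$ is unbounded, extract further so that it tends to infinity. The claim then follows from eqs.(\ref{Pi2}) and (\ref{A}).

If $R^{(j)}_t$ is bounded, the centered maps form a normal family by eq.(\ref{area}). A subsequence converges, and the limit is conformal because $R^{(j)}_t$ is also bounded below. As $t\notin\cT$, the omitted set has area exactly $\cA_t$. So eq.(\ref{noloss}) applies, and for large $j$
\[
\Pi_j\leq2\pi\sigma_jN_\varepsilon+C\varepsilon^{1/2}\sigma_j\cD^{1/2}-\frac{\sigma_j^2}2\cD\leq2\pi\sigma_jN_\varepsilon+C\varepsilon .
\]
Letting $j\to\infty$ and then $\varepsilon\to0$ proves the claim.

Finally, $\sup_{t\leq T}\cE_j(t)\leq\sigma_jL_0+\int_0^T\max(\Pi_j,0)\,dt$. By eq.(\ref{Pi1}) the integrand is uniformly bounded, and its upper limit is at most $\pi/2$ at every time. Fatou's lemma then gives:

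\begin{summary}{Result D}
With $|\cT|$ the outer measure of the set of times at which oil is trapped,
\[
\limsup_{j\to\infty}\ \sup_{t\leq T}\ \cE_j(t)\leq\frac\pi2\,|\cT| .
\]
In particular, there is no anomaly unless oil is trapped during a set of times of positive outer measure.
\end{summary}

\subsection{Beyond the cusp}

\subsubsection{Limits with the area of the air}

The simplest reading of the limit proposed in \cite{bb} is the following hypothesis.
\begin{itemize}
\item[(H)] For almost every $t\leq T$, the maps $f^{(j)}_t$ converge locally uniformly to a conformal map $\hat f_t$ whose omitted set $\hat\bK_t$ has area $\cA_0+2\pi t$.
\end{itemize}
By Result D, (H) implies that there is no anomaly. We can then pass to the limit in eq.(\ref{weak}).

Let $t$ be a time at which (H) holds. The sets $\bK^{(j)}_t$ are uniformly bounded. By Hurwitz's theorem, a point outside $\hat\bK_t$ is outside $\bK^{(j)}_t$ for large $j$. As the areas are equal, the indicator functions converge in $L^1$. Moreover $f^{(j)}_t\to\hat f_t$ in $L^2(d\theta)$, because the coefficients converge and $\sum k|a_k|^2$ is bounded. So the harmonic measures converge weakly to the harmonic measure $\hat\omega_t$ of $\hat\bK_t$. By bounded convergence in time, eq.(\ref{weak}) becomes the identity of measures
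\begin{equation}\label{limit}
\big({\bf 1}_{\hat\bK_t}-{\bf 1}_{\bK_0}\big)\,dA=2\pi\int_0^t\hat\omega_s\,ds .
\end{equation}
This is Laplacian growth in weak form, with no correction.

\subsubsection{An example}

Take $f_0(w)=w+b/w^2$ with $0<b<1/2$, so that $\cA_0=\pi(1-2b^2)$. For $\sigma=0$ the solution is $f_t(w)=R_tw+bR_t^2/w^2$. It forms three cusps when $R_t=1/2b$, that is, when the area is $\pi/8b^2$. This happens at time
\[
t_c=\frac{(1-4b^2)^2}{16b^2}.
\]

Assume (H). By eq.(\ref{limit}), $\bK_0\subset\hat\bK_s$ for almost every $s$. The origin is interior to $\bK_0$, so $z^{-k}$ is bounded and holomorphic outside $\hat\bK_s$, and its integral against $\hat\omega_s$ vanishes for $k\geq1$. Let $t$ be a time at which (H) holds, and let $\hat\bO_t$ be the complement of $\hat\bK_t$. For $k\geq3$, eq.(\ref{limit}) gives
\begin{equation}\label{moments}
\int_{\hat\bO_t}z^{-k}dA=\int_{\bO_0}z^{-k}dA=\int_{|w|>1}f_0^{-k}f_0'\,\overline{f_0'}\,dA=-\pi b\,\delta_{k,3}.
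\end{equation}

Suppose that $\hat\bK_t$ is a closed Jordan domain. The inversion $\xi=1/z$ maps $\hat\bO_t\cup\{\infty\}$ onto a bounded Jordan domain $\Omega$ containing $0$. For $H$ holomorphic and square integrable in $\Omega$, consider
\[
\int_{\hat\bO_t}z^{-3}H(1/z)\,dA(z)=\int_\Omega H(\xi)\,\xi^3|\xi|^{-4}\,dA(\xi).
\]
This functional is continuous for the $L^2(\Omega)$ norm, since the weight is integrable near $0$ and bounded elsewhere. By eq.(\ref{moments}) it equals $-\pi bH(0)$ on polynomials. Polynomials are dense in this space for a Jordan domain \cite{gaier}, so the equality holds for all $H$.

Write $\hat f_t=\hat Rw+\sum_{k\geq0}\hat a_kw^{-k}$ and $g=\hat f_t^{-1}$. Choose $H$ by $z^{-3}H(1/z)=g^{-3}g'$, so that $H(0)=\hat R^2$. Then
\[
-\pi b\hat R^2=\int_{\hat\bO_t}g^{-3}g'\,dA=\int_{|w|>1}w^{-3}\,\overline{\hat f_t'}\,dA=-\pi\,\overline{\hat a_2}.
\]
By eq.(\ref{area}), $\cA_0+2\pi t\leq\pi(\hat R^2-2b^2\hat R^4)\leq\pi/8b^2$. This means $t\leq t_c$. We conclude:

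\begin{summary}{Corollary}
Under (H) there is no anomaly, and the limit obeys eq.(\ref{limit}). For $f_0(w)=w+b/w^2$ and $T>t_c$, either (H) fails, or $\hat\bK_t$ is not a Jordan domain for almost every $t\in\,]t_c,T]$.
\end{summary}

\subsection{An open question}

By Results B and D, an anomaly needs a pattern of bounded size which hides a finite area of oil. By eq.(\ref{Pi2}) it also needs an interface of length of order $1/\sigma$. It is a property of the whole pattern, and cannot be concentrated at a few cusps.

We end with a heuristic remark, which is not used above. These conditions do not look contradictory. Imagine of order $1/\sigma$ very thin films of oil, each running from the front to a drop left behind. Each film pulls with a force $2\sigma$, and together they sustain a pressure of order one. Counting powers suggests that such a foam makes $\langle\kappa\rangle$ comparable to $\cD^{1/2}$, so that no inequality on single curves should exclude it. What remains of the conjecture is whether the Hele-Shaw dynamics can build such a state from a smooth bubble before the films break.

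\end{document}
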